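\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Dc}{\Delta_{\mathcal C}}
\DeclareMathOperator{\dist}{dist}

\title{On the Complexity of Circuit Diameters in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fixed dimension, the combinatorial diameter of a polytope can be computed in polynomial time. The corresponding question for the \emph{circuit} diameter has been open, and for circuit distances hardness was known only when the walks are required to be monotone.

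We prove that both the circuit distance and the circuit diameter lead to NP-complete problems already for convex polygons. Unless $\mathrm{NP}=\mathrm{ZPP}$, one cannot even distinguish efficiently between $f$-gons of circuit diameter at most $f^{\varepsilon}$ and at least $(\frac12-\varepsilon)f$, although the diameter never exceeds $f/2$. Under a standard assumption of parameterized complexity, the best approximation ratio is linear in $f$. All of this holds in every fixed dimension $d\ge2$. Large coefficients are needed, since with polynomially bounded data the problems can be solved in quasi-polynomial time.

Our main tool is the perturbation of right-hand sides that Borgwardt, Stephen and Yusun used to remove accidental incidences from circuit walks. We remove all of them except for one, which encodes membership in a polynomial ideal.
\end{abstract}

\section{Introduction}

An algorithm that solves a linear program by moving through the feasible region needs at least as many steps as a shortest walk of the kind it takes. It is therefore of interest to compute shortest walks and the associated diameters. For edge walks, the difficulty of this task lies in the dimension. Computing the combinatorial diameter is NP-hard~\cite{FT}, even for simple polytopes~\cite{BS}, but in fixed dimension one can list the vertices and search the graph; see~\cite{KP}.

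Circuit augmentation schemes generalize the simplex method by allowing more directions. Their walks may cross the interior and stop at points that are not vertices, so there is no small graph to search. This leads to the question: \emph{Can circuit distances and circuit diameters be computed, or at least approximated, efficiently when the dimension is fixed?}

\subsection{Circuit distances}

Throughout, $P=\{z\in\R^d: Az\le b\}$ is a full-dimensional polytope with $f$ facets, given by an irredundant rational system in binary. A \emph{circuit} is a nonzero vector orthogonal to $d-1$ linearly independent rows of $A$. In a polygon, these are the vectors parallel to an edge. A \emph{circuit step} moves a point of $P$ a positive distance along a circuit, as far as $P$ allows, and a \emph{circuit walk} is a sequence of such steps. We write $\dist(s,t)$ for the least length of a circuit walk from a vertex $s$ to a vertex $t$. The \emph{circuit diameter} $\Dc(P)$, introduced in~\cite{BFH}, is the maximum over all ordered pairs of vertices. The problems \textsc{Circuit Distance} and \textsc{Circuit Diameter} ask whether these numbers are at most a given integer.

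Natura~\cite{Na} recently bounded $\Dc(P)$ by a polynomial in $f$, so short walks exist. Shortest ones are hard to find when the dimension is part of the input. Circuit distances are NP-hard to compute~\cite{DKS,BGKLS} and to approximate within any constant~\cite{CS}. The circuit diameter is strongly NP-hard~\cite{NS}, and even $\Pi_2^p$-hard~\cite{Wu}. These reductions use polytopes of growing dimension from combinatorial optimization.

The closest work is by Black, N\"obel and Steiner~\cite{BNS}. They consider \emph{monotone} walks, in which every step improves a given objective, and prove that a shortest monotone walk to the optimum of a polygon is NP-hard to approximate within $f^{1-\varepsilon}$. Their reduction encodes subset sums with nonnegative multiplicities. It leaves open the complexity of both the circuit distance and the circuit diameter in every fixed dimension $d\ge 2$. Dropping monotonicity is a real change. Every step across the interior of a polygon can be reversed, so a walk that can add and multiply can also subtract and divide.

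\subsection{Our contributions}

We settle both problems.

\begin{theorem}\label{thm:np}
For every fixed $d\ge2$, \textsc{Circuit Distance} and \textsc{Circuit Diameter} are NP-complete for simple $d$-polytopes. In particular, they are NP-complete for polygons.
\end{theorem}

A walk along the boundary shows that $\Dc(P)\le f/2$ for every $f$-gon. Our main result is that it is hard to tell whether this trivial bound is nearly exact or far too large.

\begin{theorem}\label{thm:gap}
Fix $d\ge2$ and $0<\varepsilon<\frac12$. Unless $\mathrm{NP}=\mathrm{ZPP}$, no polynomial-time algorithm distinguishes between
\[
\Dc(P)\le f^{\varepsilon}\qquad\text{and}\qquad \dist(s,t)\ge(\tfrac12-\varepsilon)f
\]
for a simple $d$-polytope $P$ with $f$ facets and vertices $s,t$. Hence neither the circuit distance nor the circuit diameter can be approximated within $f^{1-\varepsilon}$.
\end{theorem}

Here $f$ is taken large enough for the two cases to be disjoint. Approximating a number $x$ within $\rho$ means returning a number in $[x,\rho x]$. A stronger assumption gives the exact order of the best ratio.

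\begin{theorem}\label{thm:tight}
Fix $d\ge2$. For every positive integer $C$, both quantities can be approximated within $\max\{1,f/C\}$ in polynomial time. If either can be approximated within $f/\psi(f)$ in polynomial time, for a computable, nondecreasing and unbounded $\psi$, then the $\mathrm{W}[1]$-complete problem $k$-\textsc{Clique} has a randomized fixed-parameter algorithm with one-sided error.
\end{theorem}

The reduction for Theorem~\ref{thm:np} is deterministic, and the one for Theorems~\ref{thm:gap} and~\ref{thm:tight} is randomized. Both use large numbers. The known analysis of greedy augmentation~\cite{DHL,DKS} shows that this cannot be avoided.

\begin{theorem}\label{thm:unary}
In fixed dimension, if all data are integers of absolute value at most $M\ge2$, then circuit distances, circuit diameters and shortest monotone walks can be computed in time $f^{O(\log M)}$. So none of these problems is strongly NP-hard, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$.
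\end{theorem}

Our starting point is the idea behind the \emph{$\mathcal C$-simple} polyhedra of Borgwardt, Stephen and Yusun~\cite[Section~2.1]{BSY}. The circuits do not depend on $b$, and there are only finitely many walks of bounded length. A generic perturbation of $b$ therefore keeps the available directions and destroys all accidental incidences. They use this to simplify the circuit diameter conjecture. We use it twice, with perturbations of polynomial encoding length. A lexicographic perturbation turns a degenerate vertex $t$ into a long chain of edges, which a walk can skip only by satisfying one linear equation exactly. A random perturbation then ensures that this equation holds only if it is an identity of polynomials.

Other ingredients also have predecessors. Polygons with linear circuit distances were shown to exist in~\cite{BDF}, and were constructed efficiently for monotone walks in~\cite{BNS}. Pushing one vertex far away to control the diameter goes back to~\cite{FT}; see also~\cite{BS}. In the algebraic part we encode rewriting rules by binomials, as Mayr and Meyer~\cite{MM} do, and we use Ben-Or's interpolation trick from arithmetic complexity (see~\cite{NW}).

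The paper contains the following:
\begin{itemize}
\item A perturbation that makes a vertex hard to reach and adds prescribed circuits to a polygon. \emph{(Section~\ref{sec:lock})}
\item Polygons in which circuit walks do arithmetic, and in which one distance determines the diameter up to an additive constant. \emph{(Section~\ref{sec:polygon})}
\item Proofs of Theorems~\ref{thm:np}--\ref{thm:unary}. \emph{(Section~\ref{sec:hard})}
\item Some remaining questions. \emph{(Section~\ref{sec:disc})}
\end{itemize}

\section{Itineraries and Locks}\label{sec:lock}

In Section~\ref{sec:itin} we record how a walk depends on the right-hand side. In Section~\ref{sec:pert} we use this to control all short walks to a perturbed vertex at once.

\subsection{Itineraries}\label{sec:itin}

Consider a polygon with an inequality $a_e\cdot z\le b_e$ for each edge $e$. Write $[g,e]=\det(a_g,a_e)$.

\begin{definition}[Itinerary]
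Let $z_0,\dots,z_\ell$ be a circuit walk starting at a vertex. An \emph{itinerary} of it is a sequence of pairs of edges $(g_i,e_i)$, $0\le i\le \ell$, as follows. The edges at $z_0$ are $g_0$ and $e_0$. For $i\ge1$, the step to $z_i$ is parallel to $g_i$, and $e_i$ contains $z_i$ and is not parallel to $g_i$.
\end{definition}

Itineraries exist because steps are maximal, and $[g_i,e_i]\ne0$ for all $i$. Let $\mathbf 1_e$ be the unit vector indexed by the edge $e$, and define
\begin{equation}\label{eq:rec}
c^{(0)}=\mathbf 1_{g_0},\qquad
c^{(i+1)}=\frac{[g_{i+1},e_i]\,c^{(i)}+[g_i,g_{i+1}]\,\mathbf 1_{e_i}}{[g_i,e_i]}.
\end{equation}
The entries $c_e$ of $c^{(\ell)}$ are the \emph{coefficients} of the itinerary, and $D=\prod_{i=0}^{\ell-1}[g_i,e_i]$ is its \emph{denominator}. Neither involves $b$.

\begin{lemma}\label{lem:itin}
We have $a_{g_\ell}=\sum_e c_ea_e$ and $a_{g_\ell}\cdot z_\ell=\sum_e c_eb_e$. Further, $c_e=0$ unless $e\in\{g_0,e_0,\dots,e_{\ell-1}\}$, and each $Dc_e$ is a sum of at most $\ell+1$ products of $\ell$ determinants $[\cdot,\cdot]$.
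\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being clear. Cramer's rule gives
\[
[g_i,e_i]\,a_{g_{i+1}}=[g_{i+1},e_i]\,a_{g_i}+[g_i,g_{i+1}]\,a_{e_i},
\]
which proves the first identity. For the second, take the inner product with $z_i$, and use $a_{e_i}\cdot z_i=b_{e_i}$ and $a_{g_{i+1}}\cdot z_i=a_{g_{i+1}}\cdot z_{i+1}$. The remaining claims follow from~\eqref{eq:rec} by clearing denominators.
\end{proof}

\subsection{Perturbing a degenerate vertex}\label{sec:pert}

Suppose we are given the following rational data: a finite set $\mathcal W$ of inequalities, called \emph{walls}; a point $t$ that satisfies them strictly; and $N\ge4$ slopes, numbered so that
\[
\sigma_1>\sigma_3>\sigma_5>\dots>\sigma_6>\sigma_4>\sigma_2 .
\]
Put $a_j=(-\sigma_j,1)$. Let $P_0$ be defined by the walls and by $a_j\cdot z\le a_j\cdot t$ for $j=1,2$. We assume that $P_0$ is a polygon in which each of these inequalities defines its own edge. For $j\ge3$, the inequality $a_j\cdot z\le a_j\cdot t$ is valid for $P_0$ and tight only at $t$. We resolve this degeneracy by the classical lexicographic method~\cite{Ch}.

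\begin{definition}[Lock]
Let $o_j=\eta^j$ for $j\le N-2$, and let $o_{N-1}=o_N=0$. The polygon $P_\eta\supseteq P_0$ is defined by the walls and the \emph{lock} inequalities $a_j\cdot z\le a_j\cdot t+o_j$, $1\le j\le N$.
\end{definition}

\begin{lemma}\label{lem:lock}
Let $s$ be a vertex of $P_0$ on two walls, and let $L\ge1$ be an integer with $2L\le N-2$. In polynomial time one can compute $\eta_0>0$ such that the following hold in $P_\eta$ for $0<\eta\le\eta_0$.
\begin{enumerate}[(a)]
\item Each inequality defines its own edge, and $s$ and $t$ are vertices.
\item Each endpoint of a lock edge can be reached from $t$ in at most two steps.
\item If $\dist(s,t)\le L$, then some walk from $s$ of length $1\le\ell\le\dist(s,t)$ has an itinerary with $e_0,\dots,e_{\ell-1}\in\mathcal W\cup\{1,\dots,2L\}$ and
\begin{equation}\label{eq:hit}
a_{g_\ell}\cdot t=\sum_{w\in\mathcal W}c_wb_w .
\end{equation}
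\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\ge N$ be the encoding length of the data. Every comparison below asks for the sign of a polynomial in $\eta$ whose coefficients have encoding length at most a fixed polynomial in $B$. For coefficients that come from an itinerary of length at most $L$, Lemma~\ref{lem:itin} gives such a bound uniformly over all itineraries. Thus all nonzero coefficients have absolute value in $[1/R,R]$, where $R=2^{B^{O(1)}}$. Put $\eta_0=1/(4R^2)$. For $0<\eta\le\eta_0$ we have $R\sum_{i>j}\eta^i<\eta^j/R$, so each of our nonzero polynomials has the sign of its term of lowest order. We call this the \emph{sign rule}.

(a) Use coordinates with origin $t$. For $j\le N-2$, the lines $j$ and $j+2$ meet in a point $u_j$ with first coordinate
\[
x_j=-\frac{o_j-o_{j+2}}{\sigma_j-\sigma_{j+2}} .
\]
Both coordinates of $u_j$ are polynomials divisible by $\eta^j$. The lines $N-1$ and $N$ meet in $t$. By the sign rule, $x_1<x_3<\dots<0<\dots<x_4<x_2$. So lines of consecutive slopes cross in order from left to right, and every lock line appears on the lower envelope, whose breakpoints are $t$ and the $u_j$. These points satisfy the walls strictly, because their slacks have positive constant terms. For the same reason, the two lines through any vertex of $P_0$ other than $t$ still meet in a vertex of $P_\eta$ that lies on no other line. This proves (a).

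(b) The edges $N-1$ and $N$ contain $t$. Let $j\le N-2$ be odd. On the ray $t+\alpha(-1,-\sigma_{j+2})$, $\alpha\ge0$, lock inequality $i$ reads $\alpha(\sigma_i-\sigma_{j+2})\le o_i$. This restricts $\alpha$ only for odd $i\le j$. By the sign rule the restriction for $i=j$ is the strongest, and it applies before any wall is met. So one step takes us to edge $j$, and one more to either endpoint. For even $j$, use the direction $(1,\sigma_{j+2})$.

(c) Take an itinerary of a shortest walk from $s$ to $t$. Let $J_i$ be the largest lock index among $e_0,\dots,e_i$, or $0$ if there is none. Then $J_0=0$, and the last value is at least $N-1>2L$. Hence there is a first $\ell$ with $J_\ell\ge J_{\ell-1}+3$. Stop the walk there and put $J=J_{\ell-1}$. Then $J\le2(\ell-1)<2L$. By Lemma~\ref{lem:itin},
\[
a_{g_\ell}\cdot(z_\ell-t)=\sum_e c_e(b_e-a_e\cdot t)
=\sum_{w\in\mathcal W}c_w(b_w-a_w\cdot t)+\sum_{j=1}^{J}c_j\eta^j=:\pi(\eta).
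\]
The point $z_\ell$ lies on a lock edge of index at least $J+3$. If $u,u'$ are its endpoints, then $\pi(\eta)$ lies between $a_{g_\ell}\cdot(u-t)$ and $a_{g_\ell}\cdot(u'-t)$. These are polynomials divisible by $\eta^{J+1}$. If $\pi$ were a nonzero polynomial, the sign rule would place $\pi(\eta)$ strictly above both or strictly below both. So $\pi$ is zero. From $c_1=\dots=c_J=0$ we get $a_{g_\ell}=\sum_{w\in\mathcal W}c_wa_w$, and the vanishing of the constant term is then~\eqref{eq:hit}.
\end{proof}

In (c), the lock edges of index above $2L$ supply directions, but they do not occur among $e_0,\dots,e_{\ell-1}$. So the determinant of two of them is never a factor of the denominator. This is where we put the directions that encode an instance.

\section{Polygons that Compute}\label{sec:polygon}

We store a number as the height of a point on a vertical edge. Crossing the polygon and returning in a slightly different direction applies an affine map to this number.

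\subsection{The construction}

Fix integers $m,L\ge1$, and put $\delta=1/(100m^2)$ and $p_j=1+j/m$ for $0\le j\le m$. The polygon depends on
\begin{itemize}
\item rationals $\kappa,h,\varphi_0,\dots,\varphi_m$ with $|\kappa-1|,|h|,|\varphi_j|\le\delta$ and $\varphi_0=\varphi_1=0$, and
\item a finite set $\mathcal I$ of \emph{instructions} $(j,\lambda)$, with $0\le j\le m$, $\lambda\in\Q$ and $|\lambda-1|\le\delta$. It always includes the pairs $(j,1)$.
\end{itemize}
The walls are $x\ge0$, with normal $(-1,0)$, and
\[
W_j:\quad y\ge2p_jx+\xi_j,\qquad \xi_j=\varphi_j-\kappa(1+p_j^2)\qquad(0\le j\le m),
\]
with normal $(2p_j,-1)$ and right-hand side $-\xi_j$. They are close to tangents of the parabola $y=x^2-1$. We set
\[
s=\kappa\Bigl(1+\frac1{2m},\frac1m\Bigr),\qquad t=\kappa\,(2,8)+h\,(1,5).
\]
Thus $s$ is the point where $W_0$ and $W_1$ meet. The first $2L$ slopes of the lock are the \emph{outer} slopes
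\[
\sigma_{2i-1}=3-\frac{i-1}{L},\qquad \sigma_{2i}=-2+\frac{i-1}{L}\qquad(1\le i\le L).
\]
The remaining, \emph{inner} slopes are the distinct values among $2/(2m+1)$ and
\[
\gamma(j,\lambda)=2p_j-\lambda\,(p_j+1/p_j),\qquad (j,\lambda)\in\mathcal I .
\]
They include $\gamma(0,1)=0$ and $\gamma(m,1)=3/2$, so $N\ge2L+2$. All inner slopes lie in $(-1,1.6)$. No outer slope and no slope of a wall lies in this interval. The two lock inequalities of $P_0$ are
\begin{equation}\label{eq:roof}
y\le3x+2\kappa+2h,\qquad y\le-2x+12\kappa+7h .
\end{equation}

\begin{lemma}\label{lem:chord}
Let $|y|\le\delta$ and $(j,\lambda)\in\mathcal I$. The line of slope $\gamma(j,\lambda)$ through $(0,y)$ meets the line of $W_j$ at the point $z$ with first coordinate
\begin{equation}\label{eq:x}
x=\frac{y-\xi_j}{\lambda\,(p_j+1/p_j)} .
\end{equation}
Each of $(0,y)$ and $z$ lies on one wall and satisfies all other inequalities of $P_0$ strictly.
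\end{lemma}

\begin{proof}
Solving $y+\gamma(j,\lambda)x=2p_jx+\xi_j$ gives~\eqref{eq:x}. It follows that
\[
|x-p_j|=\frac1\lambda\Bigl|\frac{p_j(y-\varphi_j)}{1+p_j^2}+p_j(\kappa-\lambda)\Bigr|\le\frac{5\delta}{1-\delta}\le6\delta .
\]
For $i\ne j$, the slack of $z$ in $W_i$ is therefore
\[
2(p_j-p_i)x-\kappa(p_j^2-p_i^2)+\varphi_j-\varphi_i\ \ge\ (p_j-p_i)^2-17\delta\ >\ 0 .
\]
Also $0<x\le2.06$, and the height of $z$ is at most $\delta+1.6x$, so $z$ satisfies~\eqref{eq:roof} strictly. The claim for $(0,y)$ follows from~\eqref{eq:roof} and $\xi_i<-1$.
\end{proof}

The point $t$ has positive first coordinate, and its slack in each $W_j$ is at least $5-9\delta$. The set $P_0$ is bounded by $x\ge0$, $W_0$ and~\eqref{eq:roof}. Together with Lemma~\ref{lem:chord}, this verifies the assumptions of Section~\ref{sec:pert}. The edges $W_0$ and $W_1$ have consecutive normals, so $s$ is a vertex. We let $P=P_\eta$ with $\eta=\min\{\eta_0,\delta\}$. This polygon can be computed in time polynomial in $L$ and the size of the other data, and its number of edges satisfies
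\begin{equation}\label{eq:f}
2L\le f\le2L+|\mathcal I|+m+3 .
\end{equation}

\subsection{Programs and short walks}

To an instruction $(j,\lambda)$ we attach the map $H_{j,\lambda}(y)=\xi_j+\lambda(y-\xi_j)$. A \emph{program} is a sequence of such maps and their inverses. Its \emph{value} is obtained by applying them in order to $0$.

\begin{lemma}\label{lem:program}
Suppose that $|\lambda-1|\le\delta/(12K)$ for all instructions, where $K\ge1$. If a program of length at most $K$ has value $h$, then $\dist(s,t)\le2K+2$.
\end{lemma}

\begin{proof}
If $|y|\le\delta$, then $|y-\xi_j|\le6$, so $H_{j,\lambda}^{\pm1}$ moves $y$ by at most $12|\lambda-1|\le\delta/K$. Hence all intermediate values of the program lie in $[-\delta,\delta]$.

Let $y$ and $y'=H_{j,\lambda}(y)$ lie in this interval. By~\eqref{eq:x}, the chord of slope $\gamma(j,1)$ from $(0,y)$ and the chord of slope $\gamma(j,\lambda)$ from $(0,y')$ end in the same point of $W_j$. Both lie in $P_0$ and are stopped by walls at both ends, so they are maximal in $P$. Thus two steps lead from $(0,y)$ to $(0,y')$, and two steps lead back.

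One step of slope $2/(2m+1)$ leads from $s$ to $(0,0)$. The program then takes us to $(0,h)$. Finally, $t-(0,h)=(2\kappa+h)(1,4)$ is parallel to $W_m$, and this last step is maximal because $t$ is a vertex.
\end{proof}

\begin{lemma}\label{lem:diam}
We have $\dist(s,t)\le\Dc(P)\le\dist(s,t)+6$.
\end{lemma}

\begin{proof}
We first reach $s$ from any vertex in at most four steps, skipping moves of length zero. Go vertically down to a point $(x,y)$ on some $W_j$. Along the chain $W_0,\dots,W_m$, the function $y-2x$ is nondecreasing. It starts at $\xi_0$, and at the vertex shared by $W_m$ and lock edge $2$ it equals $(2\kappa+7h+\eta^2+2\varphi_m)/3<1$. The vertical edge extends from height $\xi_0$ to height $2\kappa+2h+\eta>1$, so it contains $(0,y-2x)$. We move there parallel to $W_0$, then down to $(0,\xi_0)$, and then along $W_0$ to $s$.

From $s$ we reach $(0,0)$ in one step, and any $W_j$ in two, by Lemma~\ref{lem:chord}. So every endpoint of a wall is reached in three steps. By Lemma~\ref{lem:lock}(b), every endpoint of a lock edge is reached in $\dist(s,t)+2\ge3$ steps.
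\end{proof}

For $d\ge3$ we use the product of $P$ with a $(d-2)$-simplex, which is simple and has $d-1$ more facets. The circuits of a product are those of its factors~\cite[Section~3.4]{BSY}. So for any vertex $v$ of the simplex, the distance from $(s,v)$ to $(t,v)$ is $\dist(s,t)$, and the circuit diameter of the product is $\Dc(P)+1$.

\section{The Complexity Results}\label{sec:hard}

It remains to choose the data so that a solution of a hard problem gives a short program, while~\eqref{eq:hit} fails if there is no solution. We do this in two ways.

\subsection{NP-completeness via denominators}

For a prime $q$, a rational is \emph{$q$-integral} if its reduced denominator is prime to $q$. Such numbers have residues modulo $q$, and those with nonzero residue are \emph{$q$-units}.

\begin{proposition}\label{prop:cover}
Given a family $\mathcal F$ of nonempty subsets of $U=\{1,\dots,n\}$ and an integer $L$ in unary, one can compute in polynomial time a polygon as in Section~\ref{sec:polygon} with the following properties.
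\begin{enumerate}[(a)]
\item If $k$ members of $\mathcal F$ partition $U$, then $\dist(s,t)\le2k+2$.
\item If $\dist(s,t)\le L$, then at most $\dist(s,t)/2$ members of $\mathcal F$ suffice to cover $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $m=1$ and $\kappa=1$, so that $\xi_0=-2$ and $\xi_1=-5$. Let $q_1,\dots,q_n$ be the first $n$ primes above $42L$, and let $Q$ be their product. Let $E$ be a power of two, of polynomial encoding length, with $(1+Q/E)^n\le1+\delta/(12n)$. Choose integers $0\le u_i<q_i$ with $E+u_iQ/q_i\equiv0\pmod{q_i}$, and put
\[
\lambda_S=\prod_{i\in S}\Bigl(1+\frac{u_iQ}{q_iE}\Bigr)\qquad(S\subseteq U).
\]
Then $1\le\lambda_S\le1+\delta/(12n)$. Modulo $q_i$, the residue of $\lambda_S$ is $0$ if $i\in S$ and $1$ otherwise. We add the instructions $(0,\lambda_S)$ for $S\in\mathcal F$, and set $h=2/\lambda_U-2$.

(a) The map $H_{0,\lambda_S}^{-1}$ divides $y+2$ by $\lambda_S$. So a partition gives a program of length $k\le n$ and value $h$, and Lemma~\ref{lem:program} applies.

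(b) Take the itinerary from Lemma~\ref{lem:lock}(c), and fix $i\in U$ and $q=q_i$. Let $\Sigma$ consist of the outer slopes and $0,\frac23,\frac32,2,4,5$. These are multiples of $1/(6L)$ in $[-2,5]$, so they have distinct residues modulo $q$. The only other slopes of nonvertical edges are $\gamma(0,\lambda_S)=2-2\lambda_S$, with residue $2$ if $i\in S$ and $0$ otherwise.

Hence all normals are $q$-integral. No edge has a slope congruent to $5$, so $a_{g_\ell}\cdot(1,5)$ is a $q$-unit; this also holds for the vertical edge. Since $h$ is not $q$-integral, neither is the left side of~\eqref{eq:hit}. But the $b_w$ are integers, and the $Dc_w$ are $q$-integral by Lemma~\ref{lem:itin}. So $[g_\nu,e_\nu]\equiv0\pmod q$ for some $\nu<\ell$.

This determinant is $\pm1$ if one of the edges is vertical. Otherwise it is, up to sign, the difference of two distinct slopes. The slope of $e_\nu$ is $2$, $4$ or an outer slope. The only possibility is that $e_\nu=W_0$ and that $g_\nu$ has slope $\gamma(0,\lambda_S)$ with $i\in S$. In particular, $\nu\ge1$.

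The slope $\gamma(0,\lambda_S)$ determines $S$. So the steps $1\le\nu<\ell$ with $e_\nu=W_0$ give a cover of $U$, with at most one set per step. No two of them are consecutive, since the second would then be parallel to $W_0$. Thus there are at most $\ell/2$ of them.
\end{proof}

\begin{restate}{thm:np}
For every fixed $d\ge2$, \textsc{Circuit Distance} and \textsc{Circuit Diameter} are NP-complete for simple $d$-polytopes.
\end{restate}

\begin{proof}
There are at most $f^d$ vertices, so a shortest walk has at most $f^d$ steps. A step with a given direction and blocking facet is an affine map of polynomial encoding length. Hence all points of the walk have polynomial encoding length, and the walk is a certificate. For the diameter, give one walk for each ordered pair of vertices.

For hardness, take an instance of \textsc{Exact Cover by 3-Sets}~\cite{GJ} and form five disjoint copies, with $3k$ elements in total. If the instance is solvable, then $k$ sets partition them. Otherwise every cover has at least $k+5$ sets. Apply Proposition~\ref{prop:cover} with $L=2k+9$. In the first case $\Dc(P)\le2k+8$ by Lemma~\ref{lem:diam}, and in the second $\dist(s,t)\ge2k+10$. So the threshold $2k+9$ separates the cases for both problems, also after taking the product with a simplex.
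\end{proof}

With $n=1$ and $\mathcal F=\emptyset$, the proposition also gives explicit $f$-gons of polynomial encoding length with $f=2L+6$ and $\Dc(P)\ge f/2-2$.

\subsection{Inapproximability via ideal membership}

A set system without a small cover usually still has a moderately larger one. To get a gap of nearly $f$, we need an obstruction to~\eqref{eq:hit} that holds for walks of any prescribed length.

Let $G$ be a simple graph on $\{1,\dots,n\}$, let $2\le k\le n$, and put $r=k+\binom k2$. Number the pairs $1\le i<j\le k$ by $k+1,\dots,r$. We work in the polynomial ring over $\Q$ in the variables $\kappa$, $X_0,\dots,X_{r-1}$ and $Z_{i,v}$, for $1\le i\le k$ and $1\le v\le n$. Put $X_r=0$. Let $\varphi_2,\dots,\varphi_m$ be the polynomials
\begin{align}
&X_{i-1}-Z_{i,v}X_i &&\text{for all $i$ and $v$,}\label{eq:guess}\\
&Z_{i,v}Z_{j,w}(X_{\nu-1}-X_\nu) &&\text{for $i<j$ the pair numbered $\nu$, and $v,w$ adjacent.}\label{eq:test}
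\end{align}
Thus $m=O(k^2n^2)$. Let $I$ be the ideal generated by $\kappa,\varphi_2,\dots,\varphi_m$. Informally, \eqref{eq:guess} chooses the $i$th vertex, and~\eqref{eq:test} tests a pair of chosen vertices.

\begin{lemma}\label{lem:ideal}
\begin{enumerate}[(a)]
\item If $G$ has a $k$-clique, then $X_0$ is a sum of $r$ terms, each of which is some $\varphi_j$ times a product of fewer than $k$ distinct variables $Z_{i,v}$.
\item If $G$ has no $k$-clique, then $YX_0\notin I$ for every polynomial $Y$ with nonzero constant term.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v_1,\dots,v_k$ be a clique, and write $Z_i=Z_{i,v_i}$. The telescoping sum
\[
X_0=\sum_{i=1}^kZ_1\cdots Z_{i-1}(X_{i-1}-Z_iX_i)+\sum_{\nu=k+1}^rZ_1\cdots Z_k(X_{\nu-1}-X_\nu)
\]
has the required form.

(b) Let $\mathcal M$ consist of all monomials $Z_{1,v_1}\cdots Z_{i,v_i}X_i$ with $0\le i\le k$, and of those monomials $Z_{1,v_1}\cdots Z_{k,v_k}X_\nu$ with $k<\nu<r$ for which $v_i$ and $v_j$ are adjacent for every pair $i<j$ numbered at most $\nu$. Let $\Phi$ be the linear functional that sums the coefficients of the monomials in $\mathcal M$.

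Take a monomial multiple of~\eqref{eq:guess}, or of~\eqref{eq:test} with $\nu<r$. It is a difference of two monomials, and either both or neither belong to $\mathcal M$. A monomial multiple of~\eqref{eq:test} with $\nu=r$ is a single monomial, and it could lie in $\mathcal M$ only if it described a clique. No multiple of $\kappa$ lies in $\mathcal M$. So $\Phi$ vanishes on $I$. The only multiple of $X_0$ in $\mathcal M$ is $X_0$ itself, so $\Phi(YX_0)=Y(0)\ne0$.
\end{proof}

We cannot give the walk an instruction that multiplies by $Z_{i,v}$. It could then also divide by $Z_{i,v}$, and (b) would not apply. Instead we multiply only by polynomials with nonzero constant term, and recover monomials by interpolation. For a set $T$ of $\tau$ variables,
\begin{equation}\label{eq:interp}
\prod_{Z\in T}Z=\sum_{u=0}^{\tau}\omega_{u,\tau}\prod_{Z\in T}(1+uZ),\qquad
\omega_{u,\tau}=\frac{(-1)^{\tau-u}}{u!\,(\tau-u)!}.
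\end{equation}
This is Lagrange's formula for the coefficient of $u^\tau$ in $\prod_{Z\in T}(1+uZ)$.

\begin{proposition}\label{prop:clique}
Given $G$, $k$ and an integer $L$ in unary, a randomized polynomial-time algorithm computes a polygon $P$ with vertices $s,t$ and with $2L\le f\le2L+O(n^6)$ edges such that the following hold.
\begin{enumerate}[(a)]
\item If $G$ has a $k$-clique, then always $\Dc(P)<7k^4$.
\item Otherwise $\dist(s,t)>L$ with probability at least $\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $K=3k^4$ and $\theta=\delta/(24Kkm)$. We use the construction of Section~\ref{sec:polygon} with the above $\kappa$ and $\varphi_j$, and with $h=\theta X_0$. We add the instructions $(0,1+uZ_{i,v})$ for $1\le u<k$. For every $2\le j\le m$ and $0\le u\le\tau<k$, we also add
\begin{equation}\label{eq:four}
(0,1-\alpha),\quad(j,1-\alpha),\quad(0,1-\beta),\quad(1,1-\beta),
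\end{equation}
where $\alpha=\theta\omega_{u,\tau}$ and $\beta=-\alpha(p_j^2-1)/(p_1^2-1)$. Note that $|\alpha|\le\theta$ and $|\beta|\le\frac32m\theta$.

So far the data are polynomials. They give a list of $f_*=2L+|\mathcal I|+m+3=2L+O(n^6)$ \emph{formal normals}: one for each wall, outer slope and instruction, and one for the slope $2/(2m+1)$. Let $\Gamma$ be the least power of two with $\Gamma\ge2(L+3)f_*^{2L}$. Choose values for $\kappa-1$, the $X_\nu$ and the $Z_{i,v}$ independently and uniformly from $\{\theta/\Gamma,2\theta/\Gamma,\dots,\theta\}$. They have polynomial encoding length. The resulting data meet the requirements of Section~\ref{sec:polygon}, and every instruction has $|\lambda-1|\le\delta/(12K)$. Let $P$ be the resulting polygon. The bound on $f$ is~\eqref{eq:f}.

(a) A direct computation gives
\[
H_{j,1-\alpha}\circ H_{0,1-\alpha}^{-1}(y)=y+\alpha(\xi_j-\xi_0)=y+\alpha\varphi_j-\alpha\kappa(p_j^2-1).
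\]
Likewise, $H_{1,1-\beta}\circ H_{0,1-\beta}^{-1}$ adds $-\beta\kappa(p_1^2-1)=\alpha\kappa(p_j^2-1)$. So the four instructions~\eqref{eq:four} together add $\alpha\varphi_j$. Next, if a program adds a number $x$, then preceding it by $H_{0,\lambda}^{-1}$ and following it by $H_{0,\lambda}$ gives a program that adds $\lambda x$. Hence, for $|T|=\tau<k$, we can add
\[
\theta\,\omega_{u,\tau}\,\varphi_j\prod_{Z\in T}(1+uZ)
\]
by a program of length $2\tau+4\le2k+2$. By Lemma~\ref{lem:ideal}(a) and~\eqref{eq:interp}, $h$ is a sum of at most $rk$ such terms. So it is the value of a program of length at most $rk(2k+2)=k^2(k+1)^2\le K$. Lemmas~\ref{lem:program} and~\ref{lem:diam} give $\Dc(P)\le6k^4+8<7k^4$.

(b) A \emph{formal itinerary} is a sequence $g_0,e_0,\dots,g_{\ell-1},e_{\ell-1},g_\ell$ of formal normals with $1\le\ell\le L$, in which $\{g_0,e_0\}=\{W_0,W_1\}$, each $e_i$ belongs to a wall or an outer slope, and each $[g_i,e_i]$ is a nonzero polynomial. There are at most $2Lf_*^{2L-1}\le f_*^{2L}$ of them, and they do not depend on the random values. For each of them, define $D$ and the $c_w$ by~\eqref{eq:rec}. Clearing denominators as in Lemma~\ref{lem:itin} shows that
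\[
F=D\,(a_{g_\ell}\cdot t)-\sum_{w\in\mathcal W}(Dc_w)\,b_w
\]
is a polynomial. Each determinant has degree at most one, as it is constant or, up to sign, a difference of slopes. Each $b_w$ has degree at most three. So $\deg F\le L+3$.

We claim that $F\ne0$. The normals of walls and outer slopes are constant. When all variables are set to zero, every instruction still has $|\lambda-1|\le\delta$, so the inner slopes still lie in $(-1,1.6)$. Each $e_i$ is vertical or has a slope outside this interval. So $[g_i,e_i]$ has nonzero constant term if $g_i$ is inner, and it is a nonzero constant otherwise. Thus $D(0)\ne0$. Similarly, $a_{g_\ell}\cdot(1,5)$ has nonzero constant term, because no slope equals $5$ at zero. Now $\kappa$ and all $b_w$ lie in $I$, and therefore
\[
F\equiv\theta\,D\,\bigl(a_{g_\ell}\cdot(1,5)\bigr)\,X_0\pmod I .
\]
By Lemma~\ref{lem:ideal}(b), $F\notin I$. This proves the claim.

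By the Schwartz--Zippel lemma~\cite{Sc,Zi}, a nonzero polynomial of degree at most $L+3$ vanishes at our random point with probability at most $(L+3)/\Gamma$. So with probability at least $\frac12$, none of the polynomials $F$ vanishes there. On the other hand, suppose that $\dist(s,t)\le L$. Take the itinerary from Lemma~\ref{lem:lock}(c), and replace each normal by a formal normal that evaluates to it. This gives a formal itinerary, and by~\eqref{eq:hit} its polynomial $F$ vanishes at the random point. This proves (b).
\end{proof}

After taking the product with a simplex, Proposition~\ref{prop:clique} holds in every fixed dimension $d\ge2$, with $\Dc(P)\le7k^4$ in (a). That bound does not depend on $L$, and the next two proofs differ only in the choice of $L$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $L=n^c$ for an integer $c>\max\{6,4/\varepsilon\}$. For large $n$, we have $7k^4\le f^\varepsilon$ and $L\ge(\frac12-\varepsilon)f$. Run the supposed algorithm on $P$, and accept if it reports the first case. Graphs with a $k$-clique are always accepted, and the others are rejected with probability at least $\frac12$. So $\mathrm{NP}\subseteq\mathrm{coRP}$, which implies $\mathrm{NP}=\mathrm{ZPP}$. For the last claim, apply the first with $\varepsilon/2$. The ratio between the two thresholds then exceeds $f^{1-\varepsilon}$ for large $f$.
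\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The algorithm is an exhaustive search; the same ratio is noted in~\cite{BNS} for monotone walks in polygons. By Larman's theorem~\cite{La}, any two vertices are joined by an edge walk of length at most $2^df$. There are at most $2f^{d-1}$ circuit directions, so we can list all circuit walks from a vertex of length at most $2^dC$ in polynomial time. Either we find a shortest walk, or the graph distance is within a factor $f/C$ of the circuit distance. For the diameter, take the maximum over all pairs.

For the lower bound, choose $L$ so large that $f\le3L$ and $\psi(2L)>21k^4$. This is possible with $L\le O(n^6)+g(k)$ for a computable function $g$. If $G$ has a $k$-clique, then the approximation algorithm returns at most $7k^4f/\psi(f)<f/3\le L$. Otherwise it returns more than $L$ with probability at least $\frac12$. The running time is polynomial in $n+g(k)$.
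\end{proof}

\subsection{Small coefficients}

We include the greedy argument of~\cite{DHL,DKS} in the form we need.

\begin{proof}[Proof of Theorem~\ref{thm:unary}]
A vertex $t$ is the unique maximizer of the sum of $d$ independent rows that are tight at $t$. So it suffices to bound the length of a shortest monotone walk to an optimum, for an integer objective $c$ with entries of absolute value at most $dM$. Put $V=d!\,M^d$. By Cramer's rule, the values of $c$ at two vertices differ by at most $2d^2MV$, and they are either equal or differ by at least $V^{-2}$.

Let $z\in P$ be non-optimal, and let $z^*$ be an optimal vertex. By the conformal decomposition theorem~\cite{Ro}, $z^*-z$ is a sum of at most $d$ circuits $u_i$ such that each entry of $Au_i$ lies between $0$ and the corresponding entry of $A(z^*-z)$. So $z+u_i\in P$. The best $u_i$ closes at least a fraction $1/d$ of the gap $c\cdot(z^*-z)$, and so does the maximal step along it. After $O(\log M)$ steps, the gap is below $V^{-2}$.

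From then on, the smallest face containing the current point has an optimal vertex. If the point is not optimal, then $c$ is not constant on this face, so one of its edge directions is improving. A maximal step in that direction ends in a face of smaller dimension. Thus at most $d$ further steps reach an optimum.

All distances in question are therefore $O(\log M)$, and exhaustive search takes time $f^{O(\log M)}$.
\end{proof}

\section{Discussion}\label{sec:disc}

Edge walks and circuit walks behave very differently in fixed dimension. Shortest edge walks are easy to find. For circuit walks, under the assumption of Theorem~\ref{thm:tight}, no efficient algorithm improves on the worst-case ratio of edge walks by more than a constant factor.

We have proved the gap in Theorem~\ref{thm:gap} under $\mathrm{NP}\ne\mathrm{ZPP}$, and not under $\mathrm{P}\ne\mathrm{NP}$. Randomness is used only to avoid the zeros of the polynomials $F$. Each determinant in a denominator depends on at most one variable, so the problem is close to black-box identity testing for sums of products of univariate polynomials. A deterministic reduction might come from that direction.

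The short walks of Lemma~\ref{lem:program} are not monotone. Our hardness results therefore complement the theorem of~\cite{BNS} without implying it, and they do not determine the complexity of the monotone circuit diameter in fixed dimension. Finally, Theorem~\ref{thm:unary} leaves open whether the circuit diameter of a polygon with polynomially bounded integer data can be computed in polynomial time.

\end{document}
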